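\documentclass[11pt]{article}
\usepackage[total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{CLA}{Claim}[section]
\DeclareMathOperator{\df}{def}

\begin{document}
\title{The Core Conjecture of Hilton and Zhao\\ for cores of linear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The core $G_\Delta$ of a simple graph $G$ with maximum degree $\Delta$ is induced by the vertices of degree $\Delta$. Confirming a conjecture of Hilton and Zhao, Cao, Chen, Jing, and Shan proved that a connected graph with $\Delta\ge4$ and $\Delta(G_\Delta)\le2$ has chromatic index $\Delta+1$ only when it is overfull. We raise the bound on the core degree from $2$ to a linear function of $\Delta$: if $\Delta(G_\Delta)\le10^{-4}\Delta$, then $\chi'(G)=\Delta+1$ if and only if $G$ has an overfull subgraph of maximum degree $\Delta$. Nothing is assumed about the order of $G$, and the bound is best possible up to the constant factor. The main tool is a new adjacency lemma that applies to every critical edge.
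\end{abstract}

\tableofcontents

\section{Introduction}

All graphs here are finite and simple. Let $G$ be a graph with maximum degree $\Delta$. A vertex is \emph{major} if its degree is $\Delta$, and \emph{minor} otherwise. The major vertices induce the \emph{core} $G_\Delta$. By Vizing's theorem~\cite{Vizing}, the chromatic index $\chi'(G)$ is either $\Delta$, when $G$ is \emph{Class 1}, or $\Delta+1$, when $G$ is \emph{Class 2}. Telling the two apart is NP-complete~\cite{Holyer}. A subgraph $H$ of $G$ is \emph{$\Delta$-overfull} if $|E(H)|>\Delta\lfloor|V(H)|/2\rfloor$, and $G$ is \emph{overfull} if this holds for $H=G$. Such a subgraph forces $G$ to be Class 2, and its existence can be tested in polynomial time~\cite{Seymour}. A Class 2 graph is \emph{$\Delta$-critical} if all its proper subgraphs are edge $\Delta$-colorable.

Fournier~\cite{Fournier} proved that graphs with an acyclic core are Class 1. Hilton and Zhao~\cite{HZ} took up the next case, $\Delta(G_\Delta)\le2$. Their Core Conjecture says that the connected Class 2 graphs of this kind with $\Delta\ge3$ are the overfull ones and $P^*$, the Petersen graph less a vertex. Cariolaro and Cariolaro~\cite{CC} settled $\Delta=3$, Cranston and Rabern~\cite{CR} settled $\Delta=4$, and Cao, Chen, Jing, and Shan completed the proof.

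\begin{THM}[\cite{CCJS}]\label{thm:old}
A connected Class 2 graph with $\Delta\ge4$ and $\Delta(G_\Delta)\le2$ is overfull.
\end{THM}

Later work weakens the condition on the core at the price of a bound on the order $n$. A $\Delta$-critical graph is overfull if $\delta(G_\Delta)\le2$ and $\Delta>n/2+1$~\cite{CCS}, or if $\delta(G_\Delta)\le k$ and $\Delta\ge2n/3+3k/2$~\cite{CCJS2}. For large $n$, Chen, McDonald, and Shan~\cite{CMS} reached the same conclusion from $\Delta\ge(1+\varepsilon)n/2$ alone, and Chen, Folz, and Shan~\cite{CFS} from $\Delta\ge2\lfloor(n-1)/8\rfloor$. For graphs of unrestricted order, we know of no analogue of Theorem~\ref{thm:old} even for $\Delta(G_\Delta)=3$. We prove one for all core degrees up to a fixed fraction of $\Delta$.

\begin{THM}\label{thm:main}
Let $G$ be a graph with maximum degree $\Delta$ and $\Delta(G_\Delta)\le10^{-4}\Delta$. Then $G$ is Class 2 if and only if it has a $\Delta$-overfull subgraph. In particular, if $G$ is $\Delta$-critical, then it is overfull.
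\end{THM}

So the chromatic index of these graphs is computable in polynomial time. Subgraphs must appear in the statement once the core degree exceeds two. For example, let $\Delta$ be even, delete a matching of size $(\Delta-2)/2$ from $K_{\Delta+1}$, and attach a pendant edge to a minor vertex. The result is connected, Class 2, and not overfull, and its core is $K_4$. Our proof does not use Theorem~\ref{thm:old}, which remains the stronger result for $\Delta(G_\Delta)=2$ and small $\Delta$.

For every $\Delta\ge3$ there are $\Delta$-critical graphs of even order~\cite{GS}, and these have no $\Delta$-overfull subgraph. Hence the constant $10^{-4}$ cannot be raised to $1$, and the linear order of the bound is optimal. We do not determine the best constant. The strongest statement one could hope for is the following, which we leave open.

\begin{CON}
Every $\Delta$-critical graph $G\ne P^*$ with $\Delta(G_\Delta)<\Delta$ is overfull.
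\end{CON}

Applied to a regular graph less a vertex, this would give the 1-Factorization Conjecture for every order; that conjecture was proved for large orders in~\cite{CKLOT}.

As in~\cite{CCJS}, we first show that major vertices have similar sets of minor neighbors. We do so by studying a digraph on the colors, which records the fans at both ends of an uncolored edge at once. Its trees are reminiscent of Tashkinov trees~\cite{SSTF}, and Lemma~\ref{lem:cycles} plays the part of the lollipop lemmas of~\cite{CCJS}. Our view of Kempe changes as moves on missing colors follows Rabern~\cite{Rabern} and Cranston and Rabern~\cite{CR2}. We then remove a few matchings so that one major vertex can be deleted, a device that goes back to Chetwynd and Hilton~\cite{CH}. For sufficiently large $\Delta$, the theorem of~\cite{CFS} could replace this last step. The direct argument gives an explicit constant and works for every $\Delta$.

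\section{Main Theorems}\label{sec:main}

Here we state three results and deduce Theorem~\ref{thm:main} from them. Their proofs are in Sections~\ref{sec:adj}--\ref{sec:match}. An edge $e$ of a Class 2 graph $G$ is \emph{critical} if $G-e$ is edge $\Delta$-colorable. Every Class 2 graph has a $\Delta$-critical subgraph.

\begin{LEM}[Vizing's Adjacency Lemma, VAL~\cite{Vizing}]
If $xy$ is a critical edge of a Class 2 graph, then $x$ has at least $\Delta-d(y)+1$ major neighbors other than $y$.
\end{LEM}

Consequently, in a $\Delta$-critical graph with $\Delta(G_\Delta)=k$, every vertex has at least two major neighbors, $k\ge2$, and all degrees exceed $\Delta-k$.

\begin{THM}\label{thm:adj}
Let $ru$ be a critical edge of a Class 2 graph with maximum degree $\Delta$, and let $r$ have $p$ minor neighbors other than $u$. Then at most $5(\Delta-p)-2$ minor neighbors of $u$ other than $r$ are nonadjacent to $r$ or have degree at most $\Delta-2$.
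\end{THM}

Applying this to a core edge of a $\Delta$-critical subgraph gives the following at once.

\begin{COR}
Every triangle-free graph with $\Delta(G_\Delta)\le\Delta/6$ is Class 1.
\end{COR}

\begin{THM}\label{thm:common}
Let $G$ be $\Delta$-critical with $k=\Delta(G_\Delta)$ and $\Delta\ge600k$. Then any two major vertices have at least $\Delta-289k$ common minor neighbors.
\end{THM}

The third result needs some notation, which is used again in Section~\ref{sec:match}. Let $G$ be $\Delta$-critical of order $n$, with $k=\Delta(G_\Delta)$ and $\Delta\ge10^4k$. Let $A$ and $B$ be its sets of major and minor vertices, and fix $r\in A$. By Theorem~\ref{thm:common}, every vertex of $A$ has at least $\Delta-289k$ neighbors in $N(r)\cap B$. Hence
\begin{equation}\label{eq:A}
|A|\le\Delta^2/(\Delta-289k)\le\Delta+300k,
\end{equation}
and at most $289k|A|\le298k\Delta$ pairs between $A$ and $N(r)\cap B$ are nonadjacent. We can therefore choose a set $Y$ of $2k$ vertices in $N(r)\cap B$, each nonadjacent to at most $400k$ vertices of $A$. Put $B_0=(N(r)\cap B)\setminus Y$ and $B_1=B\setminus B_0$. Then
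\begin{gather}
\text{every vertex of $A$ has at least $\Delta-291k$ neighbors in $B_0$,}\label{eq:B0}\\
\text{every vertex of $G$ has at most $298k$ neighbors in $B_1$.}\label{eq:B1}
\end{gather}
To see~\eqref{eq:B1} for a minor vertex $x$, take a major neighbor $a$ of $x$. By Theorem~\ref{thm:adj}, at most $5k+3$ minor neighbors of $x$ lie outside $N(a)$, and~\eqref{eq:B0} applies to $a$. Counting the edges between $B_1$ and $A\cup B_0$ now gives $|B_1|(\Delta-299k)\le298k(2\Delta+300k)$, so
\begin{equation}\label{eq:n}
|B_1|\le700k,\qquad |B|\le\Delta+700k,\qquad n\le2\Delta+1000k.
\end{equation}
Finally, choose $A'\subseteq A\setminus\{r\}$ of size $\min\{|A|-1,4000k\}$. At each vertex of $A'$ choose a core edge not incident with $r$, and let $F$ be the set of chosen edges. Thus $|A'|/2\le|F|\le4000k$.

\begin{THM}\label{thm:match}
In this setting, suppose that $G$ is not overfull. Then, for some $i\le3k$, one can delete $i$ matchings from $G$, none meeting $F$, so that the remaining graph $G'$ has maximum degree $\Delta-i$ and the following holds in $G'$: every vertex of $B_0$ is a minor neighbor of $r$, and $r$ has at most one major neighbor.
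\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to a $\Delta$-critical subgraph does not increase the core degree. So it is enough to rule out a $\Delta$-critical graph $G$ that satisfies the hypothesis and is not overfull. Take $G'$ from Theorem~\ref{thm:match} and put $D=\Delta-i$. Since $G$ is Class 2, so is $G'$. Let $H$ be a $D$-critical subgraph of $G'$. In the rest of this proof, adjacency and the words major and minor refer to $H$.

By VAL, $r\notin V(H)$. Hence every vertex of $B_0$ in $H$ has degree at most $D-2$, and all major vertices lie in $A\cup B_1$. Call a major vertex \emph{light} if it has at most $300k$ major neighbors. By~\eqref{eq:B0}, every major vertex in $A$ is light.

Let $u$ be light and let $v\in N_H(u)$. By VAL, $d_H(v)\ge D-300k$. By Theorem~\ref{thm:adj},
\begin{equation}\label{eq:light}
\text{at most $1502k$ minor neighbors of $v$ lie in $B_0$ or outside $N_H(u)$.}
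\end{equation}
Together with~\eqref{eq:B1}, this shows that $v$ has at least $\Delta-2103k$ neighbors in $A$. In particular, $v\notin A$. So no light vertex has a neighbor in $A$, while every neighbor of a light vertex has one. Two light vertices are therefore never adjacent.

If all major vertices were in $B_1$, they would all be light by~\eqref{eq:B1}, and VAL would give two adjacent ones. So some $u\in A$ is major, and hence light. No vertex of $A'$ is major, since it would be light and its edge in $F$ would belong to $H$. Let $v\in N_H(u)$. Then $|A|\ge\Delta-2103k$, so $|A'|=4000k$. By~\eqref{eq:A}, $v$ is nonadjacent to at most $2403k$ vertices of $A$, so it has at least $1597k$ neighbors in $A'$. All of them are minor and lie outside $N_H(u)$, contrary to~\eqref{eq:light}.
\end{proof}

\section{Definitions and Preliminary Lemmas}

In this section $ru$ is a critical edge of a Class 2 graph $G$ with maximum degree $\Delta$. We call $r$ and $u$ the \emph{centers}.

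\subsection{Near-colorings and multifans}

Attach $\Delta-d(v)$ half-edges, called \emph{stubs}, to each vertex $v$. Cut $ru$ into two further half-edges, the \emph{$r$-hole} and the \emph{$u$-hole}. A \emph{near-coloring at $ru$} assigns $\Delta$ colors to the edges and half-edges so that every color occurs exactly once at every vertex. This is just an edge $\Delta$-coloring of $G-ru$ with the missing colors written on the half-edges. We write $\varphi$ for the current near-coloring.

For two colors $a,b$, every vertex lies on exactly one \emph{$(a,b)$-chain}, which is a cycle or a path whose two ends are half-edges. A \emph{swap}, or Kempe change, interchanges the two colors on one chain. An \emph{$(a,b)$-swap at $t$} is the swap on the $(a,b)$-chain that ends in the half-edge $t$. Two half-edges of different colors $a,b$ are \emph{linked} if they are the ends of one $(a,b)$-chain.

Since $G$ is Class 2, the holes always have different colors and are linked. The swap on their chain is a \emph{flip}. It exchanges the colors of the holes and recolors no stub. Every other chain in the two hole colors avoids both centers.

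\begin{LEM}[{\cite[Theorem~2.1]{SSTF}}]\label{lem:fan}
Let $u=w_0,w_1,\dots,w_j$ be distinct neighbors of $r$ such that $\varphi(rw_i)$ is the color of a half-edge at $w_{i-1}$ for $1\le i\le j$. Then the half-edges at $r,w_0,\dots,w_j$ have distinct colors, and every half-edge at $r$ is linked with every half-edge at $w_0,\dots,w_j$.
\end{LEM}

Such a sequence of neighbors is a \emph{multifan}.

\subsection{The digraph of colors}

For each center $z$, \emph{mark} one stub at each of some minor neighbors of $z$ other than the second center. The same stub may be marked for both centers. If the stub $t$ at $w$ is marked for $z$, we draw a \emph{$z$-arc} from its \emph{tail} $\varphi(zw)$ to its \emph{head} $\varphi(t)$. An arc keeps its identity when the coloring changes. At most one $z$-arc leaves each color, and none leaves the color of the $z$-hole. The \emph{$z$-walk} from a color follows $z$-arcs for as long as possible. Lemma~\ref{lem:fan} gives the following statement, which also holds with $r$ and $u$ exchanged.

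\begin{LEM}\label{lem:walk}
The $r$-walk from the color of the $u$-hole is a path. It avoids the colors of the half-edges at $r$, and its stubs are linked with each of those half-edges.
\end{LEM}

Suppose that this walk passes along the arcs of $w_1,\dots,w_j$, where $j\ge0$, and arrives at the color of an edge $rv$. To \emph{shift to $rv$}, restore $ru$ with the color of the $u$-hole, exchange the colors of each $rw_i$ and its marked stub, and cut $rv$. The $r$-hole keeps its color, and the $v$-hole receives the former color of $rv$.

If the head of a $z$-arc is the color of the $z$-hole, then that hole, the edge of the arc, and its stub form a chain. Swapping it reverses the arc and gives the hole the color of the former tail. We call this \emph{sliding} along the arc.

More generally, let $P$ be a directed path that ends in one hole color and avoids the other. We \emph{move the hole along $P$} by sliding along the arcs of $P$ from last to first. We flip only when the next arc belongs to the other center. This reverses $P$, turns its first color into a hole color, and keeps the second hole color. Only the stubs of $P$ are recolored. An arc outside $P$ changes its tail only if we flip while that tail is a hole color.

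\begin{LEM}\label{lem:two}
No color other than the hole colors has directed paths to both hole colors, with each path avoiding the end of the other.
\end{LEM}

\begin{proof}
We may assume that the paths share only their first color $d$. Their first arcs then belong to different centers. Move each hole along its path as far as the head of the first arc. After a flip, if necessary, we can slide along both first arcs. Both holes now have color $d$, a contradiction.
\end{proof}

\subsection{Trees}

A \emph{tree} is a set $T$ of colors that contains exactly one hole color, its \emph{root}, together with one arc leaving each other color of $T$, such that these arcs lead from every color of $T$ to the root. We \emph{reroot} $T$ at $c\in T$ by moving the hole along the tree path from $c$. This gives a tree with the same colors and the same arcs, some of them reversed.

\begin{LEM}\label{lem:grow}
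Let $T$ be a tree whose root $\alpha$ is entered by at most one tree arc, and let $\beta$ be the other hole color.
\begin{enumerate}[(a)]
\item Every arc entering $\beta$ has its tail outside $T$.
\item If two arcs with different stubs enter $\beta$, then an $(\alpha,\beta)$-swap enlarges $T$ by one of them.
\item If there are arcs $b'\to b\to\beta$, then swaps involving only $\alpha,\beta,b$ enlarge $T$ by one of them. If both are $r$-arcs, the new color of the tree is $\beta$ or $b'$.
\end{enumerate}
\end{LEM}

\begin{proof}
The tail in (a) is not $\alpha$ by Lemma~\ref{lem:walk}, and it is not another color of $T$ by Lemma~\ref{lem:two}. In (b), the tree has at most one stub of color $\alpha$. So one of the two given stubs lies on an $(\alpha,\beta)$-chain that contains no stub of the tree. This chain avoids the centers, and we swap it. In (c), we have $b\notin T$. Move the hole from $\beta$ to $b$. Both arcs now enter $b$, so (b) applies. If both are $r$-arcs, then $b'\notin\{\alpha,\beta\}$ by Lemma~\ref{lem:walk}, so their tails after the move are $\beta$ and $b'$.
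\end{proof}

\subsection{Two disjoint cycles}

\begin{LEM}\label{lem:cycles}
Suppose that no stub is marked twice. There do not exist $u$-arcs $x,y$ whose heads are the two hole colors, together with disjoint directed paths $P_x,P_y$ of $r$-arcs, each running from the tail to the head of the corresponding arc.
\end{LEM}

\begin{proof}
Suppose that they exist. Let $x$ run from $d$ to $c$, and let $y$ run from $\alpha$ to $\lambda$. Flip, if necessary, so that the $u$-hole has color $\lambda$. Slide along $y$ and flip. The $r$-hole now has color $\alpha$, the $u$-hole has color $c$, and $P_y$ has become a path $P$ of $r$-arcs from $c$ to $\lambda$. Let $t$ be its last stub, and let $t'$ be the stub of $y$, which has color $\alpha$.

By Lemma~\ref{lem:walk}, $t$ is linked with the $r$-hole. So the $(\alpha,\lambda)$-swap at $t'$ changes none of $P$, $P_x$, $x$. It makes $y$ an arc from $\alpha$ to $\lambda$. Call the resulting coloring $\varphi_0$. Let $uv$ be the edge of $x$, and let $rw$ be the edge of the first arc of $P_x$. Both have color $d$. We derive three colorings.
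\begin{enumerate}[(1)]
\item From $\varphi_0$, slide along $x$. The $u$-hole has color $d$, and $y$ starts the $u$-walk from $\alpha$. So $t'$ is linked with the $u$-hole.
\item From $\varphi_0$, flip and move the $r$-hole along $P_x$ to $d$. Now $P$ starts at the color of the $u$-hole, so $t$ is linked with the $r$-hole.
\item From coloring (1), shift to $rw$. The $w$-hole has color $d$. The vertices of the arcs of $P_xP$ form a multifan with no edge of color $d$ or $\lambda$. So $t$ is linked with the $w$-hole, since otherwise the $(d,\lambda)$-swap at $t$ would contradict Lemma~\ref{lem:fan}.
\end{enumerate}
Take the $(d,\lambda)$-chains of $\varphi_0$ and cut $uv$ and $rw$, creating four ends $u^*,v^*,r^*,w^*$. The $(d,\lambda)$-chains of the three colorings arise by joining $r^*$ to $w^*$, $u^*$ to $v^*$, and $r^*$ to $u^*$, respectively. Consider the path from $t$ before any joining. By (2) it ends in $r^*$, $u^*$, or $v^*$, and by (3) it ends in $w^*$, $r^*$, or $u^*$. If it ends in $r^*$, then (3) shows that the path from $u^*$ ends in $w^*$. Thus, whether it ends in $u^*$ or in $r^*$, the $u$-hole of coloring (1) is linked with $t$. This contradicts (1), since $t\ne t'$.
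\end{proof}

\section{Proof of Theorem~\ref{thm:adj}}\label{sec:adj}

Mark a stub for $r$ at each of its $p$ minor neighbors other than $u$. Mark a stub for $u$ at each of the $q$ vertices counted in the theorem. We can do this without marking any stub twice. Put $h=\Delta-p-1$. We must show that $q\le5h+3$.

Choose a near-coloring at $ru$ and a tree $T$ with as many colors as possible and, subject to that, with as many $r$-arcs as possible.

\begin{CLA}\label{cl:rarcs}
Every $r$-arc with head in $T$ is a tree arc.
\end{CLA}

\begin{proof}
Suppose that some such arc is not. Reroot at its head, and flip if needed so that the root is the color of the $r$-hole. By Lemma~\ref{lem:walk}, the tail of the arc is not a hole color. It lies in $T$, as $|T|$ is maximum. The tree arc leaving this tail must be a $u$-arc, and we can replace it by the given $r$-arc, a contradiction.
\end{proof}

Reroot at a leaf if $|T|>1$, and arrange that the root $\alpha$ is the color of the $r$-hole. Let $\beta$ be the color of the $u$-hole. Each argument below starts from this coloring. Call the $u$-arcs of the tree \emph{connectors}, and let $m$ be their number.

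\begin{CLA}\label{cl:inside}
At most $4m+2$ of the $u$-arcs have their heads in $T$.
\end{CLA}

\begin{proof}
These arcs also have their tails in $T$, as $|T|$ is maximum. Call such an arc \emph{steady} if its tail is not an end of a connector. At most $2m$ of them are not steady. Rerooting flips only at ends of connectors, so it leaves the steady arcs unchanged. Moreover, whenever the root is not an end of a connector, it is the color of the $r$-hole.

We use the following \emph{splitting}. Take the stubs of three $u$-arcs with heads in $T$, none of which lies on a tree path from one of these heads to the root. View the stubs as pendant edges attached to the tree at their colors. Let $z$ be the color at which the three paths between them meet, and reroot at $z$. Each of the three stubs either has color $z$ or leads along the tree into $z$ through a stub of color $z$. This gives three different stubs of color $z$. A chain has only two ends, so we can make a $(z,\beta)$-swap that recolors at least one of these three but not a prescribed one. The tree arcs now form two trees, with roots $z$ and $\beta$. Each contains the head of one of our three arcs. By Lemma~\ref{lem:two}, every steady arc whose tail is not $z$ has both ends in the same tree.

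A connector $x_0$ divides $T$ into two parts. Suppose that two steady arcs cross from the same part $T_1$ to the other part. Reroot outside $T_1$, and split using these two arcs and $x_0$. All of $T_1$ then lies in the same tree as the head of $x_0$. Hence so do the heads of both steady arcs, a contradiction. So at most two steady arcs cross between the parts, one in each direction. It follows that, apart from at most $2m$ exceptions, the ends of every steady arc are joined by a tree path of $r$-arcs.

Suppose that three steady arcs have this property, and split using them. If one of them has tail $z$, let it be the one whose head stays in the tree of $z$, and call it $x$. Otherwise let $x$ be any of the three in that tree. Let $y$ be one of the three in the tree of $\beta$. Each of $x,y$ has its ends joined by $r$-arcs within its own tree.

Reroot the first tree at the head of $x$, and then the second at the head of $y$. No flip is made while the tail of $x$ or $y$ is a hole color. Indeed, these tails are not ends of connectors, and if $x$ has tail $z$, then the first rerooting needs no flip at all. We have reached the configuration excluded by Lemma~\ref{lem:cycles}. So there are at most $2m+2$ steady arcs.
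\end{proof}

Call an arc with head outside $T$, and also its stub, \emph{tight} if the stub is linked with the $u$-hole, and \emph{loose} otherwise. In particular, the arcs entering $\beta$ are loose. Tight arcs have distinct heads. A loose stub of color $c\ne\beta$ can be given color $\beta$ by a $(\beta,c)$-swap, which does not change the tree.

\begin{CLA}\label{cl:loose}
Each color outside $T$ is entered by at most one loose arc. If a loose arc has tail $b\ne\beta$, then $b\notin T$ and no arc enters $b$.
\end{CLA}

\begin{proof}
Two loose stubs of the same color can be given color $\beta$ together, contrary to Lemma~\ref{lem:grow}(b) and the choice of $T$. For the second statement, give the stub color $\beta$. This changes neither its tail $b$ nor the set of arcs entering $b$. Now apply Lemma~\ref{lem:grow}(a) and (c).
\end{proof}

\begin{CLA}\label{cl:tight}
There are at most $h-m$ tight $u$-arcs. In particular, $m\le h$.
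\end{CLA}

\begin{proof}
Assign to each tight arc its head, and to each loose $r$-arc its tail. By Claim~\ref{cl:loose}, these are distinct colors outside $T$. By Claim~\ref{cl:rarcs}, exactly $p-(|T|-1-m)$ of the $r$-arcs have heads outside $T$. So the number of tight $u$-arcs is at most
\[
\Delta-|T|-\bigl(p-|T|+1+m\bigr)=h-m.\qedhere
\]
\end{proof}

\begin{CLA}\label{cl:looseu}
There are at most $h+1$ loose $u$-arcs.
\end{CLA}

\begin{proof}
For each loose $u$-arc $x$, let $P_x$ be the $r$-walk from its tail. These walks start at distinct colors that no arc enters, and they avoid $T$ by Claim~\ref{cl:rarcs}. By Claim~\ref{cl:loose}, at most one arc enters $\beta$, and no arc enters its tail. So at most one of the walks visits $\beta$, and we ignore that walk.

We show that no color is entered by two different arcs of the remaining walks. The walks are then disjoint paths. Each ends in one of the $h$ colors other than $\alpha$ that no $r$-arc leaves, and the claim follows.

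Suppose that two such arcs enter $z$. One of their stubs, say $t$ on $P_x$, is not linked with the $r$-hole. Let $x$ run from $d$ to $c$. One of the two arcs entering $z$ is loose, so $c\ne z$ by Claim~\ref{cl:loose}. Make the $(\alpha,z)$-swap at $t$. It avoids $r$ and leaves $x$ unchanged. The $r$-walk $P$ from $d$ now reaches $\alpha$ without visiting $\beta$.

If $c\ne\beta$, make next the $(\beta,c)$-swap at the stub of $x$. The first swap did not affect the $(\beta,c)$-chains. A stub of $P$ with color $c$ is tight by Claim~\ref{cl:loose}, so it is not recolored. If an edge of $P$ is recolored, then the $r$-walk from $\beta$ reaches $\alpha$, contrary to Lemma~\ref{lem:walk}. Otherwise, and also when $c=\beta$, the color $d$ leads to $\alpha$ along $P$ and to $\beta$ along $x$. This contradicts Lemma~\ref{lem:two}.
\end{proof}

By Claims~\ref{cl:inside}, \ref{cl:tight}, and~\ref{cl:looseu}, we have $q\le(4m+2)+(h-m)+(h+1)\le5h+3$. This proves Theorem~\ref{thm:adj}.\qed

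\section{Proof of Theorem~\ref{thm:common}}\label{sec:common}

Let $G$ and $k$ be as in the theorem. Fix a stub $t_w$ at every minor vertex $w$. In this section, $t_w$ is marked for each center adjacent to $w$, unless $w$ is itself a center. For a major vertex $r$, put
\[
W=\{t_w:\ w\text{ is a minor neighbor of }r\}.
\]
In a near-coloring at an edge incident with $r$, a color is \emph{vacant} if it appears neither on $W$ nor on a hole.

\begin{LEM}\label{lem:bounds}
Let $r$ be major. In every near-coloring at an edge incident with $r$,
\begin{enumerate}[(a)]
\item at most $21k-9$ colors are vacant, and
\item the $r$-walk reaches the color of the $r$-hole from at most $6k-2$ colors, counting that color itself.
\end{enumerate}
\end{LEM}

\begin{proof}
If the second center is minor, shift to the edge at the end of the $r$-walk from the color of its hole. This edge joins $r$ to a major vertex, and neither of the two sets of colors changes. So we may assume that the second center $u$ is major. Let $\alpha$ and $\beta$ be the colors of the $r$-hole and the $u$-hole. By Theorem~\ref{thm:adj}, at most $5k-2$ minor neighbors of $r$ are nonadjacent to $u$.

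(a) For a vacant color $b$, let $rx_b$ be the edge of color $b$ at $r$. For all but at most $(k-1)+(5k-2)$ vacant colors, $x_b$ is a minor neighbor of $u$. Let $J$ be the set of these colors. The map $b\mapsto\varphi(ux_b)$ on $J$ is injective and has no fixed point. So some $J'\subseteq J$ with $|J'|\ge|J|/3$ is disjoint from its image.

Delete all edges with colors in $J'$. The remaining graph is Class 2 with maximum degree $\Delta-|J'|$, and $ru$ is critical in it. Since the deleted colors are vacant, every vertex with a stub in $W$ is still minor. Thus $r$ has at least $\Delta-|J'|-k$ minor neighbors. The vertices $x_b$ with $b\in J'$ are now minor neighbors of $u$ that are nonadjacent to $r$. By Theorem~\ref{thm:adj}, $|J'|\le5k-2$. So at most $6k-3+3(5k-2)=21k-9$ colors are vacant.

(b) The colors in question form a tree $T$ of $r$-arcs. Let $X$ be the set of common neighbors of $r$ and $u$ whose $r$-arcs belong to $T$. It suffices to show that $|X|\le k-1$. For $x\in X$, put $d_x=\varphi(ux)$.

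The $r$-arc of $x$ divides $T$ into two parts. For either part $T_1$, we can do the following. Reroot at the end of that arc outside $T_1$, flip, and slide along the $u$-arc of $x$. The $u$-hole and $t_x$ then have color $d_x$, so every $r$-walk from $T_1$ leads to $d_x$. Call this \emph{transferring $T_1$}. By Lemma~\ref{lem:walk}, $d_x\notin T_1$. As either part may be chosen, we obtain
\begin{equation}\label{eq:dx}
d_x\notin T.
\end{equation}
Note that~\eqref{eq:dx} holds in every near-coloring at $ru$, with $T$ and $X$ defined in that coloring.

Let $P_x$ be the $r$-walk from $d_x$. It avoids $T$ by~\eqref{eq:dx}. It avoids $\beta$ by Lemma~\ref{lem:two}, because the $u$-arc of $x$ leads from $d_x$ into $T$. So a transfer does not change $P_x$. By Lemma~\ref{lem:walk}, $P_x$ is therefore a path, and it ends in the color of one of the at most $k-1$ other core edges at $r$. We show that these paths are disjoint.

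Suppose that $P_x$ and $P_{x'}$ first meet at a color $z$ that is the start of neither. They enter $z$ through different stubs. One of these, say the one on $P_x$, is not linked with the $u$-hole. After the $(\beta,z)$-swap at this stub, $d_x$ has paths to both holes, contrary to Lemma~\ref{lem:two}.

Suppose instead that $d_x$ lies on $P_{x'}$. At $x$, transfer the part of $T$ that contains the arc of $x'$, and then flip. The $r$-hole now has color $d_x$. Its tree contains both the $r$-arc of $x'$ and the color $d_{x'}$, which is still the color of $ux'$. This contradicts~\eqref{eq:dx}.
\end{proof}

Say that a major vertex $r$ \emph{serves} a minor vertex $z$ if there is a set $N^*\subseteq N(z)$ such that
\begin{itemize}
\item $|N(z)\setminus N^*|\le48k$,
\item at most $96k$ minor vertices of $N^*$ lie outside $N(r)$, and
\item every major vertex of $N^*$ has at most $144k$ minor neighbors outside $N(r)$.
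\end{itemize}

\begin{LEM}\label{lem:serve}
Let $s$ be a minor vertex.
\begin{enumerate}[(a)]
\item Every major neighbor of $s$ serves $s$.
\item Every minor neighbor $s'$ of $s$ is served by some major neighbor of $s$.
\end{enumerate}
\end{LEM}

\begin{proof}
We prove the two parts together, using near-colorings at an edge $rs$ with $r$ major. In (a), let $r$ be the given neighbor, put $z=s$, and call every near-coloring at $rs$ \emph{admissible}.

In (b), put $z=s'$. Start from a near-coloring at $ss'$, and shift to the edge $sr$ at the end of the $s$-walk from the color of the $s'$-hole. Then $r$ is major, and the $s$-walk from the color of the $r$-hole uses the arc of $s'$. Call a near-coloring at $rs$ \emph{admissible} if it has this last property. We may assume that $s'\notin N(r)$, since otherwise (b) follows from (a).

In an admissible coloring, let $\alpha,\beta,\beta',\eta$ be the colors of the $r$-hole, the $s$-hole, $t_s$, and $t_{s'}$. In case (a), all references to $t_{s'}$ and $\eta$ are to be ignored. These colors are distinct, and we call $\beta,\beta',\eta$ \emph{reserved}. By Lemma~\ref{lem:walk}, $t_{s'}$ is linked with both the $s$-hole and $t_s$. We may exchange the colors of the $s$-hole and $t_s$ at any time, so $\beta$ and $\beta'$ play symmetric roles.

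Let $T$ be the tree of colors whose $r$-walk reaches $\alpha$ without visiting $\eta$. It contains no reserved color. Call an admissible coloring \emph{optimal} if, in this order of priority,
\begin{enumerate}[(i)]
\item $|T|$ is maximum;
\item the number of colors on $W$, the holes, and $t_{s'}$ together is minimum;
\item the number of stubs in $W\setminus\{t_s\}$ with a reserved color is minimum.
\end{enumerate}

Consider a $(\beta,c)$-chain that avoids $s$. Swapping it preserves admissibility and the reserved colors, by Lemma~\ref{lem:walk}. If $c\notin T$, the swap also preserves the arcs of $T$. The same is true if $c\in T$ and the chain has no end in $W$. Indeed, rerooting at $c$ shows that $r$ lies on the $(\beta,c)$-chain of the $s$-hole, so our chain avoids $r$. In both situations the swap preserves (i), and we call it \emph{safe}. The same applies with $\beta'$ in place of $\beta$.

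\begin{CLA}\label{cl:nogrow}
An admissible coloring satisfying (i) has no $r$-arcs $b'\to b\to\beta$ with $b,b'\ne\eta$.
\end{CLA}

\begin{proof}
Suppose that it has. By Lemma~\ref{lem:walk}, $b,b'\notin T$. If $|T|=1$, the $(\alpha,\beta)$-swap at the stub of $b\to\beta$ adds $b$ to $T$ and preserves admissibility. So assume that $|T|\ge2$. In case (a), reroot at a leaf and apply Lemma~\ref{lem:grow}(c).

In case (b), consider the $s$-walk from $\alpha$ up to and including the arc of $s'$. Let $\gamma$ be its last color in $T$, and let $P$ be its part from $\gamma$ onward. Reroot $T$ at a leaf different from $\gamma$, and call that leaf $\alpha$. This leaves $P$ unchanged. Now $P$ avoids $\alpha$ and $\beta$. It also avoids $b$, by Lemma~\ref{lem:two} applied to $\gamma$. So Lemma~\ref{lem:grow}(c) enlarges $T$ by $\beta$ or $b'$ without changing $P$. Flip, if necessary, so that the root is the color of the $r$-hole, and reroot at $\gamma$. The result is admissible and contradicts (i).
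\end{proof}

Fix an optimal coloring. Let $I$ be the set of nonreserved colors outside $T$ that appear exactly once on $W$. For $c\in I$, let $t^c$ be the stub of $W$ with color $c$.

Among the nonreserved colors outside $T$, let $n_0$ be vacant and let $n_2$ appear at least twice on $W$. Then $n_0+|I|+n_2\ge\Delta-|T|-3$. Also $|W\setminus\{t_s\}|\le\Delta-3$, and $|T|-1$ of these stubs belong to the tree, so $|I|+2n_2\le\Delta-|T|-2$. Hence $n_2\le n_0+1$, and Lemma~\ref{lem:bounds} gives
\begin{equation}\label{eq:I}
\Delta-|I|\le|T|+2n_0+4\le48k-16.
\end{equation}

\begin{CLA}\label{cl:rigid}
In every optimal coloring, no stub of $W\setminus\{t_s\}$ has a reserved color, and every $t^c$ with $c\in I$ is linked with both the $s$-hole and $t_s$.
\end{CLA}

\begin{proof}
The arcs entering the colors of $I$ have distinct tails. By~\eqref{eq:I} and Lemma~\ref{lem:bounds}(a), we can choose $c\in I$ whose tail $b$ is not reserved, not vacant, and not the head of an $r$-arc leaving $\eta$. So some $r$-arc with tail other than $\eta$ enters $b$. If $t^c$ were not linked with the $s$-hole, the safe $(\beta,c)$-swap at $t^c$ would contradict Claim~\ref{cl:nogrow}. Hence it is linked with the $s$-hole.

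If a stub of $W\setminus\{t_s\}$ has color $\beta$, then the $(\beta,c)$-swap at it is safe and does not recolor $t^c$. This swap does not increase (ii) and decreases (iii), a contradiction. The same argument applies to $\beta'$. If such a stub has color $\eta$, then the $(\beta,\eta)$-swap at it is safe, because $t_{s'}$ is linked with the $s$-hole. The result is an optimal coloring in which the stub has color $\beta$, and we have just excluded this.

Finally, let $c$ be any color of $I$. If $t^c$ were not linked with the $s$-hole, the safe $(\beta,c)$-swap at $t^c$ would make $c$ vacant and decrease (ii). The same holds for $t_s$.
\end{proof}

Let $x$ be a minor vertex outside $N(r)\cup\{z\}$, and put $t=t_x$. Call $x$ \emph{free} if $\varphi(t)=\beta$, or if the $(\beta,\varphi(t))$-chain of $t$ ends neither at $s$ nor in $W$. By Claim~\ref{cl:rigid}, the chain of a nonfree vertex has its second color outside $I$. At most $\Delta-|I|$ such chains end at $s$, and at most $|W|-|I|$ end in $W\setminus\{t_s\}$. So at most $2(\Delta-|I|)$ of the vertices $x$ are not free.

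If $x$ is free, then at most one safe swap gives $t$ color $\beta$, and the coloring stays optimal. After that, consider any swap at $t$ with one color in $\{\beta,\beta'\}$ and the other in $I\cup\{\beta,\beta',\eta\}$. By Claim~\ref{cl:rigid}, it is safe and recolors neither $W$ nor $t_{s'}$. So it preserves both optimality and $I$, and Claim~\ref{cl:rigid} continues to apply. In the next two claims, swaps are made at $t$ unless we say otherwise.

\begin{CLA}\label{cl:edge}
No edge with color in $I$ joins $z$ to a free vertex.
\end{CLA}

\begin{proof}
Suppose that $x$ is free and $\varphi(zx)=g\in I$. Give $t$ color $\beta$. If $z=s$, the $(\beta,g)$-chain of the $s$-hole ends in $t$, contrary to Claim~\ref{cl:rigid}. If $z=s'$, make the swaps $(\beta,g)$, $(\beta',g)$, and $(\beta',\eta)$. Then $s'x$ has color $\beta$ and $t$ has color $\eta$. So the $(\beta,\eta)$-chain of $t_{s'}$ ends in $t$ rather than in the $s$-hole, a contradiction.
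\end{proof}

\begin{CLA}\label{cl:path}
Let $v$ be a major neighbor of $z$ with $\varphi(zv)\in I$. Then at most two edges with colors in $I$ join $v$ to free vertices.
\end{CLA}

\begin{proof}
Put $g=\varphi(zv)$. If the claim fails, there is a free vertex $x$ with $d=\varphi(vx)\in I$ whose stub $t$ is not an end of the $(\beta,g)$-chain through $zv$. Note that $v\ne r$. Giving $t$ color $\beta$ changes neither $zv$ nor $vx$. We record the colors of $zv$, $vx$, and $t$ as a triple. The swaps $(\beta,d)$ and $(\beta',d)$ give
\[
(g,d,\beta)\longrightarrow(g,\beta,d)\longrightarrow(g,\beta,\beta').
\]
If $z=s$, the edge $sv$ lies on the $(\beta',g)$-chain of $t_s$, so the swap $(\beta',g)$ gives $(g,\beta,g)$. The $(\beta,g)$-chain of the $s$-hole then ends in $t$, contrary to Claim~\ref{cl:rigid}.

If $z=s'$, continue with the swaps $(\beta',\eta)$, $(\beta,\eta)$, and $(\beta,g)$:
\[
(g,\beta,\beta')\longrightarrow(g,\beta,\eta)\longrightarrow(g,\eta,\beta)\longrightarrow(g,\eta,g)\ \text{ or }\ (\beta,\eta,g).
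\]
In the first outcome, the path $s'vx$ with its two stubs is a $(g,\eta)$-chain. Swapping it gives $t_{s'}$ the color $g$ of $t^g$. The new coloring is admissible, keeps all arcs of $T$, and has a smaller value of (ii), a contradiction.

In the second outcome, the swap $(\beta',g)$ gives $(\beta,\eta,\beta')$. What remains is the usual argument for a short Kierstead path. Shift to $ss'$, which leaves the triple unchanged, and let $\eta'$ be the color of the $s'$-hole. By Lemma~\ref{lem:fan}, every half-edge at $s$ is now linked with every half-edge at $s'$. In particular, $s'v$ lies on the $(\beta,\eta')$-chain of the holes. So the swaps $(\beta',\eta')$ and $(\beta,\eta')$ give $(\beta,\eta,\beta)$. The $(\beta,\eta)$-chain of $t_{s'}$ then ends in $t$ rather than at $s$, a contradiction.
\end{proof}

Let $N^*$ consist of the neighbors joined to $z$ by an edge with color in $I$. By~\eqref{eq:I}, $|N(z)\setminus N^*|\le48k$. By Claim~\ref{cl:edge}, at most $2(\Delta-|I|)\le96k$ minor vertices of $N^*$ lie outside $N(r)$. By Claim~\ref{cl:path}, a major vertex of $N^*$ has at most $3(\Delta-|I|)+3\le144k$ minor neighbors outside $N(r)$, counting $z$. So $r$ serves $z$.
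\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Suppose that $r$ and $r'$ both serve a minor vertex $z$. The two sets $N^*$ share at least $\Delta-97k$ vertices. If a shared vertex is major, then at least $\Delta-k-288k$ of its minor neighbors lie in $N(r)\cap N(r')$. Otherwise at least $\Delta-97k-192k$ shared vertices are minor and lie in $N(r)\cap N(r')$. In both cases, $r$ and $r'$ have at least $\Delta-289k$ common minor neighbors.

Write $r\sim r'$ if the major vertices $r$ and $r'$ have a common minor neighbor. By Lemma~\ref{lem:serve}(a), they then have at least $\Delta-289k$ of them. Since $\Delta>578k$, the relation $\sim$ is an equivalence. Assign each minor vertex to the class of its major neighbors.

Adjacent major vertices are equivalent by Theorem~\ref{thm:adj}. Adjacent minor vertices belong to the same class by Lemma~\ref{lem:serve} and the first paragraph. Since $G$ is connected, there is only one class.
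\end{proof}

\section{Proof of Theorem~\ref{thm:match}}\label{sec:match}

We return to the notation of Section~\ref{sec:main} and delete the matchings one at a time. Let $G_i$ be the graph after $i$ steps, and put $D=\Delta-i$. For a vertex set $X$, put $\df(X)=\sum_{x\in X}(D-d_{G_i}(x))$. At the start, all vertices of $B_0\cup Y$ are \emph{protected}. We maintain the following properties.
\begin{enumerate}[(P1)]
\item $G_i$ has maximum degree $D$ and contains $F$, and every vertex of $A$ has degree $D$.
\item Every protected vertex is adjacent to $r$ and has degree less than $D$.
\item If $n$ is odd, then $\df(V(G))\ge D$.
\end{enumerate}
Property (P3) holds for $i=0$ because $G$ is not overfull.

In each step we choose an unprotected neighbor $v$ of $r$ of degree $D$, and delete a matching containing $rv$. The first phase lasts as long as $r$ has two neighbors in $A$. In each of its steps we take $v\in A$, having first removed the protection from two further vertices of $Y$. In the second phase all of $Y$ is unprotected, and we take $v\in Y$ for as long as $r$ has a neighbor of degree $D$ in $Y$. There are fewer than $3k$ steps, and the final graph is as required. It remains to carry out one step.

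Call a vertex \emph{spare} if it is unprotected and has degree less than $D$, or if it is protected and has degree less than $D-1$. Neither $r$ nor $v$ is spare. Fewer than $D$ vertices are protected, so
\begin{equation}\label{eq:nonspare}
\df(X)<D\quad\text{whenever $X$ contains no spare vertex.}
\end{equation}
Let $G^*=G_i-F-\{r,v\}$. It has minimum degree at least $\Delta-6k$. By~\eqref{eq:B0}, each of its vertices in $A$ has at least $\Delta-294k$ neighbors in $B_0$, and so at most $294k$ nonneighbors there. For $S\subseteq V(G^*)$, put $S^+=S\cup\{r,v\}$.

\begin{CLA}\label{cl:small}
If $G^*-S$ is disconnected and has more than $|S|$ components, then $|S|\ge\Delta-7k$ and every component has at most $1015k$ vertices.
\end{CLA}

\begin{proof}
Suppose that $|S|\le\Delta/2$. Then every component has more than $0.49\Delta$ vertices. As $n\le2.1\Delta$, there are at most four components. So $|S|\le3$, and every component has at least $\Delta-8k$ vertices. By~\eqref{eq:n}, some component meets $A$. Any two vertices of $A\setminus S^+$ have a common neighbor in $B_0\setminus S$, so this component contains all of $A\setminus S^+$. The other components then have at most $294k+700k$ vertices in total, a contradiction.

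Thus $|S|>\Delta/2$. There are more than $\Delta/2$ components on fewer than $1.6\Delta$ vertices, so one of them has at most three vertices. This gives $|S|\ge\Delta-7k$. The bound on the component sizes now follows from $n\le2\Delta+1000k$.
\end{proof}

For $S$ as in the claim, let $U$ be the union of $m$ components of $G^*-S$. Let $F'$ be the set of edges of $F$ with no end in $S^+$. Counting edges in $G_i$, put
\[
\sigma=D|S^+|-e(U,S^+)=\df(S^+)+2e(S^+)+e\bigl(S^+,V(G)\setminus(S^+\cup U)\bigr).
\]
Every component $C$ satisfies $\df(C)+e(C,V(G)\setminus C)\ge|C|(D-|C|+1)\ge D$. An edge leaving $C$ ends in $S^+$ or belongs to $F'$. Summing over the $m$ components gives
\begin{equation}\label{eq:count}
\df(U)\ge(m-|S|-2)D+\sigma-2|F'|.
\end{equation}
If $A\subseteq S^+$, then $F'=\emptyset$, and the edge $rv$ gives $\sigma\ge2$. If $A\not\subseteq S^+$, consider the component of a vertex of $A\setminus S^+$. It shows that $|B_0\setminus S^+|\le1015k+294k\le1310k$. So $S^+$ contains at least $\Delta-1313k$ vertices of $B_0$. Each of them contributes at least $1$ to $\df(S^+)$ and is adjacent to $r$. Hence
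\begin{equation}\label{eq:caseII}
\sigma-2|F'|\ge3(\Delta-1313k)-8000k=3\Delta-11939k\qquad\text{if }A\not\subseteq S^+.
\end{equation}

We use two standard forms of Tutte's theorem; see~\cite{LP}. A graph has a matching covering a vertex set $X$ if and only if deleting any set $S$ leaves at most $|S|$ odd components contained in $X$. If a maximum matching misses $j$ vertices, then deleting some set $S$ leaves $|S|+j$ odd components.

\begin{CLA}\label{cl:cover}
$G^*$ has a matching that covers all of its nonspare vertices.
\end{CLA}

\begin{proof}
Otherwise, for some $S$, the graph $G^*-S$ has $m>|S|$ odd components with no spare vertex. Let $U$ be their union. If $G^*-S$ is connected, then $S=\emptyset$, $n$ is odd, and no vertex is spare. This contradicts (P3) and~\eqref{eq:nonspare}. So Claim~\ref{cl:small} applies.

Suppose that $A\not\subseteq S^+$. Then $U$ contains at most $1310k+2k$ protected vertices, so $\df(U)\le1312k$. However,~\eqref{eq:count} and~\eqref{eq:caseII} give $\df(U)\ge2\Delta-11939k\ge8061k$.

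So $A\subseteq S^+$. Then $|B\cap S^+|\le|B|-m\le707k$, and hence $|A|\ge\Delta-714k$. Therefore $|F|\ge2000k$, and every vertex of $Y$ has at least $\Delta-1117k$ neighbors in $A$ in the graph $G_i$. In the first phase, the two vertices of $Y$ that have just lost their protection are spare. They lie outside $U$, so their edges to $A$ are counted in $\sigma$. In the second phase, $v\in Y\cap S^+$, so its edges to $A$ are counted twice in $\sigma$. In either phase,
\[
\sigma\ge2|F|+2(\Delta-1117k)>2\Delta.
\]
Now~\eqref{eq:count} gives $\df(U)>D$, contrary to~\eqref{eq:nonspare}.
\end{proof}

Augmenting a matching uncovers no vertex, so some maximum matching of $G^*$ covers all of its nonspare vertices. Add $rv$ to this matching, and delete the result from $G_i$. This preserves (P1) and (P2).

To check (P3), let $n$ be odd and let the matching miss $j$ vertices. The step lowers $\df(V(G))$ by $j$, so we need $\df(V(G))\ge D-1+j$ before the step. For $j=1$ this is (P3). For $j\ge3$, choose $S$ so that $G^*-S$ has $|S|+j$ odd components, and let $U$ be their union. We have seen that $\sigma-2|F'|\ge2$ whether or not $A\subseteq S^+$. So~\eqref{eq:count} gives
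\[
\df(V(G))\ge(j-2)D+2\ge D-1+j.
\]
This completes the step, and with it the proof of Theorem~\ref{thm:match}.\qed

\end{document}
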